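\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\SH}{\mathit{SH}}

\title{Compact A-Branes on Cubic Surfaces\\ and Double Affine Hecke Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
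We prove that, for $|q|\neq1$, compact Lagrangian branes on a smooth $SL_2$ character variety of the four-punctured sphere or the once-punctured torus form the same derived category as finite-dimensional modules over the spherical double affine Hecke algebra. This equivalence was predicted by brane quantization.
\end{abstract}

\section{Introduction}

\subsection{Cubic surfaces and double affine Hecke algebras}

For $t=(t_1,\dots,t_4)\in(\C^*)^4$, let $X_t$ be the variety of conjugacy classes of quadruples $A_j\in SL_2(\C)$ with
\[ A_1A_2A_3A_4=1,\qquad \operatorname{tr}A_j=t_j+t_j^{-1}. \]
It is an affine cubic surface, governed by the root system
\[ \mathsf D_4=\{\pm2e_j\}\cup\{(\pm1,\pm1,\pm1,\pm1)\}\subset\Z^4 . \]
We denote the root lattice by $Q$, put $(\alpha,\beta)=\frac12\sum\alpha_j\beta_j$, and write $t^\alpha=\prod t_j^{\alpha_j}$. The surface $X_t$ is smooth if and only if $t^\alpha\neq1$ for every root $\alpha$, and we always assume this. The radical of the intersection form on $H_2(X_t)$ is then generated by a class $\delta$. We normalize the Atiyah--Bott--Goldman form $\Omega$ by $\int_\delta\Omega=2\pi i$.

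Given $\hbar\in\C^*$, put $q^{1/2}=e^{\pi i\hbar}$. The double affine Hecke algebra $H$ of type $C^\vee C_1$ has generators $U_1,\dots,U_4$ and relations
\[ U_1U_2U_3U_4=q^{-1/2},\qquad (U_j-\tau_j)(U_j-\tau_j^{-1})=0, \]
where $\tau_1=q^{1/2}t_1$ and $\tau_j=t_j$ for $j>1$. Up to rescaling and reordering the generators, these are the conventions of \cite{HNZZ}. Assume $\tau_1^2\neq1$; for $q^2\ne 1$ this can be arranged by inverting $t_1$. Let $e\in\C[U_1]$ be the projection to the $\tau_1$-eigenspace. The \emph{spherical subalgebra} $\SH=eHe$ is a quantization of $X_t$ \cite{Ob}. When $t_2=t_3=t_4=-i$, the surface $X_t$ is a character variety of the once-punctured torus and $\SH$ is the spherical double affine Hecke algebra of type $A_1$ (see \cite[Section 2]{HNZZ}).

\subsection{Compact branes and finite-dimensional modules}

The brane quantization of Gukov and Witten \cite{GW} compares $\SH$ with the A-model of $X_t$ whose B-field and symplectic form are given by
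\[ \kappa=B+i\omega=\frac{\Omega}{2\pi i\hbar}. \]
It predicts a derived equivalence between compact Lagrangian A-branes and finite-dimensional $\SH$-modules. This was conjectured in type $A_1$ by Gukov, Koroteev, Nawata, Pei and Saberi \cite[Claim 1.1]{GKNPS}, and in type $C^\vee C_1$ by Huang, Nawata, Zhang and Zhuang \cite[Claim 1.2]{HNZZ}. Both papers support the conjecture by matching explicit branes with explicit modules.

To state our result we need some notation. Let $\Lambda$ be the Novikov field over $\C$, and let $D^\pi\F(X_t,\kappa)$ be the split-closed derived Fukaya category of closed Lagrangian branes (see Section \ref{fukaya}). Let $D_{fd}(\SH)$ be the subcategory of the derived category of $\SH$ formed by complexes with finite-dimensional total cohomology.

A simply laced root system $R$ has a graded \emph{zigzag algebra} $Z_R$ over $\C$. It has an idempotent and a loop of degree 2 at each vertex of the Dynkin graph, and an arrow of degree 1 in each direction along each edge. The product of two opposite arrows is the loop at their initial vertex, and all other products in positive degree vanish. We set $Z_\emptyset=0$.

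\begin{theorem}\label{main}
Suppose that $|q|\neq1$ and that $X_t$ is smooth. Let $R=\{\alpha\in\mathsf D_4\ |\ t^\alpha\in q^\Z\}$. Then
\[ D^\pi\F(X_t,\kappa)\simeq\Perf(Z_R\otimes\Lambda),\qquad D_{fd}(\SH)\simeq\Perf(Z_R). \]
Thus the two categories are equivalent after extending scalars to $\Lambda$. The equivalence matches each irreducible $\SH$-module of dimension $k$ with an embedded Lagrangian sphere $\Sigma$ such that $\int_\Sigma B=\pm k$.
\end{theorem}

The last assertion is the dimension formula of brane quantization. Let us be precise about what is not covered. We do not treat $|q|=1$, where the Hitchin fibres are Lagrangian and, at roots of unity, both sides contain continuous families. Also, in \cite{GKNPS,HNZZ} the equivalence is attributed to morphisms with a coisotropic brane, which is not an object of the Fukaya category. Our equivalence is constructed by matching generators.

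Finite-dimensional irreducible $H$-modules were classified by Oblomkov and Stoica \cite{OS}, and are described by the theory of Crawley-Boevey and Shaw \cite{CBS}. For exact symplectic forms, Etg\"u and Lekili \cite{EL2} identified the wrapped Fukaya categories of plumbings in terms of multiplicative preprojective algebras. Lekili \cite{Lek} relates the wrapped Floer cohomology associated with Kodaira fibres to double affine Hecke algebras, and Beimler, Hu, Olsen and Shende \cite{BHOS} prove mirror symmetry for these character varieties. Kontsevich and Soibelman \cite{KS} place the conjecture in a general Riemann--Hilbert framework. The difficulty in our setting is that $\omega$ is not exact, even at infinity, and that one has to account for \emph{all} compact branes. We do so in the following generality.

\begin{theorem}\label{alg}
Let $X$ be the complement of a fibre of type $I_0^*$ in a rational elliptic surface, with complex structure $I$ and fibre class $\delta$. Suppose that $X$ has a complete hyperk\"ahler metric compatible with $I$. Let $\omega=a\omega_I+b\omega_J+c\omega_K$ with $a\neq0$, let $B$ be any closed real 2-form, and put $\kappa=B+i\omega$. Identify $H_2(X)/\Z\delta$ with $Q$, and let $R$ be the set of roots $\alpha$ that have a lift $\tilde\alpha\in H_2(X)$ with $\kappa(\tilde\alpha)\in\Z$.

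Then, for any choice of simple roots $\beta$ of $R$, there are Lagrangian spheres $\Sigma_\beta$ in the classes $\tilde\beta$ which split-generate the Fukaya category and induce an equivalence
\[ D^\pi\F(X,\kappa)\simeq\Perf(Z_R\otimes\Lambda). \]
\end{theorem}

Note that $R$ is a root system, since it consists of the roots in the kernel of a homomorphism $Q\to\C/(\Z+\Z\kappa(\delta))$. The lifts $\tilde\alpha$ are unique because $\omega(\delta)\neq0$.

\begin{corollary}\label{tori}
In the situation of Theorem \ref{alg}, and in particular in $X_t$ for $|q|\neq1$, every closed connected oriented Lagrangian of Maslov class zero is a sphere.
\end{corollary}

The proof of Theorem \ref{alg} follows a strategy of Seidel \cite{Sgraded,Squartic}: if a product of Dehn twists acts like a nonzero shift, then the corresponding spheres split-generate. The natural candidate is the monodromy of the circle action on the deformation space of $X$. However, most of its vanishing cycles are not Lagrangian, or are not branes because of the B-field. We therefore work with Lefschetz thimbles, which are always branes, and factor the monodromy into braids acting on them. The factors attached to roots outside $R$ act trivially, and those attached to $R$ act by twists. The remaining factors come from cuspidal fibres. They act by shifts, which we can count.

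We use the foundations of Fukaya categories and Picard--Lefschetz theory from \cite{Sbook,Squartic}, and recall only the statements that we need.

\section{The Fukaya category of an elliptic surface}

Throughout this section, $X$, $\omega$ and $B$ are as in Theorem \ref{alg}. Replacing $I$ by $-I$ if necessary, we assume $a>0$. Then $\omega(v,Iv)=a|v|^2$, so $\omega$ tames $I$. We write $\pi:X\to\C$ for the elliptic fibration and $u$ for the coordinate on its base.

\subsection{Branes and Dehn twists}\label{fukaya}

We consider the Fukaya categories of $X$ and of a double cover of $X$. Both are simply connected symplectic 4-manifolds with $c_1=0$. Both have a proper map to $\C$ which is a holomorphic elliptic fibration outside a compact set. Our almost complex structures are tame and agree with the given one outside a compact set, and Hamiltonian perturbations have compact support.

A \emph{brane} is a closed oriented graded Lagrangian $L$ with a spin structure and a Hermitian line bundle with connection of curvature $-2\pi iB|_L$. It also comes with an almost complex structure $J_L$ that has no non-constant spheres and no non-constant discs bounded by $L$; this holds generically. A polygon $v$ is counted with the weight $\mathsf T^{\int v^*\omega}\exp(2\pi i\int v^*B)$ times its boundary holonomy, where $\mathsf T$ is the Novikov variable. This is the construction of \cite[Section 8]{Squartic} (see also \cite{SS}), with the B-field included as in \cite[Section 4.8]{AKO}.

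Suppose that the boundary conditions and perturbations lie over disjoint discs in $\C$, outside which the projection is holomorphic. The projection of a polygon has degree zero over the complement of the discs, and hence avoids it. This \emph{confinement} provides the compactness needed in the construction.

We write $\Hom^*$ for Floer cohomology and $\hom$ for its total dimension. The following properties are standard.

\begin{itemize}
\item[(F1)] $\Hom^*(L,L)\cong H^*(L;\Lambda)$, and the products $\Hom^n(L',L)\otimes\Hom^{2-n}(L,L')\to H^2(L;\Lambda)$ are perfect pairings. Hamiltonian isotopic branes are isomorphic. A Lagrangian sphere with integral $B$-period defines an object, which is unique up to shift.
\item[(F2)] For such a sphere $S$, the graded Dehn twist of a brane $L$ is isomorphic to
\[ T_SL=\Cone(\Hom^*(S,L)\otimes S\to L). \]
The functor $T_S$ is an autoequivalence, and $T_SS\cong S[-1]$.
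\item[(F3)] If two branes meet cleanly in a circle and the induced rank one local system on it is non-trivial, then their Floer cohomology vanishes.
\end{itemize}

Property (F3) follows from the energy filtration and \cite{Poz}. Property (F2) is Seidel's theorem (\cite[Corollary 17.17]{Sbook}, \cite[Section 9]{Squartic}; see \cite{Oh,SS} for general Calabi--Yau manifolds). These references have no B-field and assume that the manifold is exact or closed, but the proof is the same here. Compactness follows from confinement. After adding an exact form, $B$ vanishes near $S$, so it extends over the Lefschetz fibration used in the proof. It does not change any moduli space, and it does not change the leading terms, which come from curves near $S$ and from constant curves.

\subsection{A Lefschetz fibration}\label{lefschetz}

The surface $X$ is the minimal resolution of a Weierstrass surface
\begin{equation}\label{weier}
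y^2=x^3+f(u)x+g(u),\qquad \deg f\le2,\quad\deg g\le3,
\end{equation}
whose discriminant $4f^3+27g^2$ has degree 6. Fix the coefficients of $u^2$ in $f$ and of $u^3$ in $g$, and let the others vary in a slice transverse to the translations of $u$. The affine equations then form the semiuniversal deformation of a $D_4$ singularity.

We recall the standard description of this deformation (see \cite{Slo}). Its base is $\h/W$, where $\h=\Hom(Q,\C)$ and $W$ is the Weyl group. Scalar multiplication on $\h$ lifts to the family, and acts on $u$ with weight 2. Over $\h$ the family has a simultaneous resolution $X_m$, which identifies each $H_2(X_m)/\Z\delta$ with $Q$. The surface \eqref{weier} is singular exactly over the hyperplanes $\alpha^\perp$. At a general point of $\alpha^\perp$ it has one node, with vanishing class $\pm\alpha$.

Write $X=X_{m_1}$, and choose a nearby point $m_0$ for which the discriminant has six distinct roots. Over a large disc, we transfer the fibration and complex structure of $X_{m_0}$ to $X$, using a trivialization of the family that commutes with the projections near the boundary of the disc. This changes $\pi$ over a compact set into a Lefschetz fibration with six critical points. Its fibres are still symplectic, since taming is an open condition. A small exact deformation makes $\omega$ a constant K\"ahler form in holomorphic Morse coordinates at the critical points. By Moser's theorem, compactly supported exact deformations of $\omega$ do not affect the Fukaya category. From now on $\pi$ and $\omega$ denote these modified objects.

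We will need to adjust the symplectic connection, and for this we need room in the base.

\begin{lemma}\label{gradient}
Outside a compact subset of $X$ we have $|d\pi|\le C|\pi|$.
\end{lemma}

\begin{proof}
For large $r$, the function $\varphi=\log(|\pi|/r)$ is positive and harmonic on $E=\{|\pi|>r\}$. Its level sets are compact, so the flux $\int_{\{\varphi=s\}}|\nabla\varphi|$ is independent of $s$. We use the standard estimates for complete manifolds of non-negative Ricci curvature \cite{Li}.

Let $p\in E$ have distance $2d\ge2$ from $\partial E$, and let $N$ be the ball of radius $d$ about $p$. By the Cheng--Yau Harnack inequality, $\varphi\le C\varphi(p)$ on $N$. The coarea formula then gives $\int_N|\nabla\varphi|^2\le C\varphi(p)$. Linear volume growth and the Bishop--Gromov inequality give $\operatorname{vol}N\ge d/C$. Since $|\nabla\varphi|^2$ is subharmonic, the mean value inequality yields
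\[ |\nabla\varphi|^2(p)\le C\varphi(p)/d . \]
Integrating along a shortest geodesic from $\partial E$, we get $\varphi(p)\le Cd$. Hence $|\nabla\varphi|$ is bounded.
\end{proof}

\begin{lemma}\label{deform}
Let $\gamma$ be an embedded arc of regular values of $\pi$. There is a compactly supported exact deformation of $\omega$, through symplectic forms positive on the fibres, which composes the parallel transport along $\gamma$ with any prescribed Hamiltonian diffeomorphism. It leaves $\omega$ unchanged near the critical points, and changes the connection only over a small disc meeting $\gamma$.
\end{lemma}

\begin{proof}
Let $s$ be a coordinate along $\gamma$, and let $G_s$ be a Hamiltonian on the fibre supported in a short interval of $s$. Extend $G_s\,ds$ to a 1-form $\eta$ supported over a small disc. Adding $d\eta$ changes the transport by the flow of $\pm G_s$. The forms $\omega+\lambda\,d\eta+\pi^*\nu$, $0\le\lambda\le1$, are symplectic if $\nu\geq 0$ is a bump form on the base which is large enough on that disc. The term $\pi^*\nu$ does not affect the connection, and we turn it on first.

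It remains to make the primitive compactly supported. By Lemma \ref{gradient}, far from the origin $\omega-\pi^*\nu'$ tames $I$ whenever the density of $\nu'$ is at most $\epsilon|u|^{-2}$, for some fixed $\epsilon>0$. This density has infinite integral. We can therefore choose a compactly supported $\nu'$ with $\int\nu'=\int\nu$, and use $\nu-\nu'$ in place of $\nu$.
\end{proof}

Let $F$ be the fibre over a base point near infinity. A vanishing path $\gamma$ has a thimble $\Delta_\gamma$ and a vanishing cycle $V_\gamma\subset F$. The thimbles $\Delta_1,\dots,\Delta_6$ of a distinguished basis of paths form a basis of $H_2(X,F)$, and
\begin{equation}\label{lattice}
Q=\ker\big(H_2(X,F)\to H_1(F)\big).
\end{equation}
If $V_1$ and $V_2$ are isotopic, then $\Delta_1$, $\Delta_2$ and a cylinder in $F$ form a sphere. Its class in $Q$ is a root, which we call the \emph{root of the pair}. Changing the cylinder changes the class in $H_2(X)$ by an arbitrary multiple of $\delta$. So $V_1$ and $V_2$ are Hamiltonian isotopic exactly when the root has a lift of zero area.

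\subsection{The double cover}\label{double}

Following \cite[Section 18]{Sbook}, we turn thimbles into spheres. Choose a disc $D\subset\C$ about the origin, outside which $\pi$ and $\omega$ have not been modified. We enlarge $D$ so that it contains the projections of whichever finitely many branes we are studying. Take the base point to be a real number $\rho$ exceeding the radius of $D$ by more than 2. Consider
\[ P:X\times\C\to\C,\qquad P(p,w)=\pi(p)-w^2 . \]
Equip $X\times\C$ with the pullback of $B$ and with the closed form $\omega+\nu$. Here $\nu\ge0$ is a 2-form on the $w$-plane, supported in $|w|<1$ and standard near $w=0$. This form is symplectic on the fibres of $P$, so $P$ is a symplectic Lefschetz fibration with the same critical values as $\pi$. Where $|w|\ge1$, horizontal vectors have no component along $X$. In particular, parallel transport is complete.

The fibre $\tilde X=P^{-1}(\rho)$ is the double cover of $X$ branched along $F=\pi^{-1}(\rho)$. Let $\iota$ be its involution. It contains two copies $X_+$, $X_-$ of $\pi^{-1}(D)$, outside which $w$ is holomorphic. By confinement, the branes of $X$ lying over $D$ have the same $A_\infty$-category in $X$ and in $X_+\subset\tilde X$. We regard them as branes in $X_+$.

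For a vanishing path $\gamma$, the preimage $S_\gamma\subset\tilde X$ of $\Delta_\gamma$ is a smooth sphere. It is Lagrangian because $w$ maps it to an arc. Its $B$-period is zero because $\iota$ reverses its orientation. Thus $S_\gamma$ is a brane. Fix a distinguished basis and graded spheres
\[ \bS=(S_1,\dots,S_6), \]
and let $h=T_{S_1}\cdots T_{S_6}$. The braid group $\Br_6$ acts on tuples of spherical objects, up to isomorphism, by the Hurwitz moves
\[ \sigma_i(\dots,S_i,S_{i+1},\dots)=(\dots,T_{S_i}S_{i+1},S_i,\dots). \]

\begin{lemma}\label{monodromy}
Up to shifts, each tuple in the orbit of $\bS$ consists of the spheres of the correspondingly moved basis of paths. For every brane $K$ in $X_+$, the object $hK$ is a brane in $X_-$, and $h^2K\cong K[2\epsilon]$, where the sign $\epsilon=\pm1$ is independent of $K$.
\end{lemma}

\begin{proof}
Let $z$ move along $\gamma$ towards the critical value. The doubles of the remaining parts of $\Delta_\gamma$ form a smooth family of Lagrangian spheres in the fibres $P^{-1}(z)$. Near the critical point these are the standard vanishing spheres of $p_1^2+p_2^2-w^2$. A Lagrangian isotopy of spheres is Hamiltonian, so $S_\gamma$ is the vanishing cycle of $P$ along $\gamma$. The first assertion now follows from the Picard--Lefschetz theorem \cite[Section 16]{Sbook} and (F2). For the same reason, $h$ acts on branes as the graded monodromy of $P$ around $|z|=\rho$.

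Along this circle, a point of $X_+$ keeps its component in $X$, while $w=\sqrt{\pi(p)-z}$ makes half a turn. So the monodromy exchanges $X_+$ and $X_-$, and its square is the identity on $X_+$. The fibres of $P$ are graded by $\Omega_X/w$, where $\Omega_X$ is a complex volume form on $X$. After two circuits the phase of $w$ has changed by $2\pi$, which shifts the grading by $\pm2$.
\end{proof}

For a brane $K$ in $X_+$, let $\deg(K)$ be the finite set of degrees in which $\bigoplus_i\Hom^*(S_i,K)$ is nonzero.

\begin{lemma}\label{degrees}
Given $K$ in $X_+$, there is a constant $C$ such that, for all $K'$ in $X_+$, the group $\Hom^n(K,K')$ vanishes unless $n$ is within distance $C$ of $\deg(K')$.
\end{lemma}

\begin{proof}
Put $K_i=T_{S_{i+1}}\cdots T_{S_6}K'$, so that $K_6=K'$ and $K_0=hK'$. There are exact triangles
\[ \Hom^*(S_i,K_i)\otimes S_i\to K_i\to K_{i-1}. \]
By descending induction on $i$, all the groups $\Hom^*(S_j,K_i)$ lie in degrees within a fixed distance of $\deg(K')$. Since $K$ and $hK'$ are disjoint, $\Hom^*(K,K_0)=0$. Now apply $\Hom^*(K,-)$ to the triangles.
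\end{proof}

\subsection{Three local moves}

\begin{definition}
A braid $g$ is \emph{realized by} $(\Phi,s)$ on a tuple $\bS$ if $\Phi$ is an autoequivalence and
\[ g\bS\cong(\Phi S_1[c_1],\dots,\Phi S_6[c_6]),\qquad c_1+\dots+c_6=s . \]
\end{definition}

Hurwitz moves commute with autoequivalences and permute shifts. This has three consequences. If $g$ and $g'$ are realized on $\bS$ by $(\Phi,s)$ and $(\Phi',s')$, then $g'g$ is realized by $(\Phi\Phi',s+s')$. The inverse $g^{-1}$ is realized by $(\Phi^{-1},-s)$. Finally, if $g$ is realized on $g'\bS$, then $g'^{-1}gg'$ is realized on $\bS$ by the same pair.

\begin{proposition}\label{moves}
Let $\bS$ be the tuple of any distinguished basis.
\begin{enumerate}
\item[(i)] If $V_1\cdot V_2=\pm1$, then $\sigma_1^3$ is realized by $(\mathrm{id},1)$.
\item[(ii)] If $V_1,V_2$ are isotopic and their root is not in $R$, then $\sigma_1^2$ is realized by $(\mathrm{id},0)$.
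\item[(iii)] If $V_1,V_2$ are isotopic and their root $\alpha$ is in $R$, then there is a Lagrangian sphere $\Sigma\subset X$ in the class $\tilde\alpha$ with the following property. For every sufficiently large $D$, the braid $\sigma_1$ is realized by $(\Psi_\Sigma^{-1},0)$, where $\Psi_\Sigma=T_\Sigma T_{\iota\Sigma}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The deformations of Lemma \ref{deform} lift to $\tilde X$, and the spheres $S_\gamma$ vary smoothly with them. So they do not change $\Hom^*(S_1,S_2)$. Every essential curve in a symplectic torus is Hamiltonian isotopic to a straight line. In (i) and (ii) we may therefore assume that $V_1$ and $V_2$ are straight. The arcs $w(S_1)$ and $w(S_2)$ cross transversely at the origin and are otherwise disjoint, so $S_1\cap S_2=V_1\cap V_2$.

(i) Here $\Hom^*(S_1,S_2)$ is one-dimensional, and we may shift it to degree zero. Let $E=\Cone(S_1\to S_2)$. The spaces $\Hom^*(E,S_1)$ and $\Hom^*(S_2,E)$ are one-dimensional by (F1) and (F2), and are spanned by the maps in the triangle $S_1\to S_2\to E\to S_1[1]$. Hence $\sigma_1$ acts by
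\[ (S_1,S_2)\mapsto(E,S_1)\mapsto(S_2,E)\mapsto(S_1[1],S_2). \]

(ii) It suffices to show that $\Hom^*(S_1,S_2)=0$, for then $\sigma_1$ is a transposition. This is clear if the two lines are disjoint. If they coincide, their root has a lift of zero area. Its $B$-period $\theta$ is not an integer, since the root is not in $R$. The spheres meet cleanly in a circle which bounds a disc in each, so their spin structures agree on it. The ratio of the holonomies of their line bundles around it is $e^{\pm2\pi i\theta}\neq1$. Now apply (F3).

(iii) Push $\gamma_1\cup\gamma_2$ away from the base point to get an arc $\mu$ that joins the two critical values and meets the basis of paths only at its ends. The two vanishing cycles over the midpoint of $\mu$ are Hamiltonian isotopic. After applying Lemma \ref{deform} they are equal, and the two thimbles over $\mu$ form a Lagrangian sphere $\Sigma$ in the class $\tilde\alpha$. It is a brane because $B(\tilde\alpha)\in\Z$. If $D$ contains the support of this deformation, the Moser isotopy of $X$ lifts to $\tilde X$. So we may work with the deformed form.

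The spheres $\Sigma$ and $\iota\Sigma$ are disjoint from $S_3,\dots,S_6$, so $\Psi=\Psi_\Sigma$ fixes these objects. They meet each of $S_1,S_2$ transversely at one critical point. Twisting along them is Lagrangian surgery at these points, which applies the half twist along $\mu$ to the underlying path (see \cite[Lemma 16.13]{Sbook}; the construction is local at the critical points). Thus, up to shifts, $\Psi$ acts on $(S_1,S_2)$ as $\sigma_1^\varepsilon$ for some sign $\varepsilon$. We determine the sign and the shifts algebraically.

Let $E=S_2$ if $\varepsilon=1$ and $E=S_1$ if $\varepsilon=-1$, and put $E'=\Psi E$. In either case $\Psi E'$ is a shift of $T_{E'}^{\varepsilon}E$. Grade $\Sigma$ and $\iota\Sigma$ so that their morphisms to $E$ have degree 0. Then there is a triangle $\Sigma\oplus\iota\Sigma\to E\to E'$. By (F1), the induced map $\Hom^2(E,\Sigma\oplus\iota\Sigma)\to\Hom^2(E,E)$ is onto. So $\Hom^*(E,E')$ has one generator in each of the degrees 0 and 1, and $\Hom^*(E',E)$ has one in each of the degrees 1 and 2. Also $\Hom^*(\Sigma,E')=\Hom^*(\Sigma[1],E)$ is one-dimensional, in degree 1. Therefore
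\[ T_{E'}E=\Cone(E'[-1]\oplus E'[-2]\to E) \]
has $\hom(\Sigma,T_{E'}E)=3$, since there is no cancellation for degree reasons. But $\hom(\Sigma,\Psi E')=1$. Hence $\varepsilon=-1$.

Finally, both $\Hom^*(E',\Psi E')=\Hom^*(E,E')$ and $\Hom^*(E',T_{E'}^{-1}E)=\Hom^*(E'[-1],E)$ lie in degrees 0 and 1. So $\Psi E'\cong T_{E'}^{-1}E$ with no shift, and
\[ \sigma_1^{-1}(E,E')=(E',T_{E'}^{-1}E)\cong(\Psi E,\Psi E'). \]
This says that $\sigma_1^{-1}$ is realized by $(\Psi,0)$.
\end{proof}

\subsection{The braid monodromy}

Let $W_R\subset W$ be the Weyl group of $R$, and consider the family \eqref{weier} over the affine space $Y=\h/W_R$. Let $Y^\circ\subset Y$ be the locus where the discriminant has six distinct roots, with base point the image of $m_0$. Its complement is a union of three hypersurfaces:
\begin{itemize}
\item $Y_R$, the image of the hyperplanes $\alpha^\perp$ with $\alpha\in R$;
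\item $Y'$, the image of the other root hyperplanes;
\item $Y_c$, the union of the remaining components.
\end{itemize}
Dragging a distinguished basis along a loop in $Y^\circ$ changes it by a braid. We orient loops so that meridians of these hypersurfaces give conjugates of positive braids. We say that a loop is realized if its braid is realized on our fixed tuple $\bS$.

\begin{lemma}\label{meridians}
The braid of a meridian is as follows.
\begin{enumerate}
\item[(a)] For $Y_R$, it is $\sigma_1$ in a basis where $V_1,V_2$ are isotopic with root in $R$.
\item[(b)] For $Y'$, it is $\sigma_1^2$ in a basis where $V_1,V_2$ are isotopic with root not in $R$.
\item[(c)] For $Y_c$, it is a product of braids, each of which is $\sigma_1^3$ in a basis where $V_1\cdot V_2=\pm1$.
\end{enumerate}
In (a) and (b), the root is the one whose hyperplane is encircled by the lift of the meridian to $\h$ starting at $m_0$.
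\end{lemma}

\begin{proof}
The image of the root hyperplanes in $\h/W$ is irreducible. It contains a surface $y^2=\prod_{j=1}^3(x-l_j(u))$, where the graphs of the affine functions $l_j$ are three lines in general position. This surface has three fibres of type $I_2$ and no additive fibre. So at a general point of the image there are no additive fibres either, and the singular fibres are one $I_2$ and four $I_1$.

Near the node, the family has the form $y^2=x^2+u^2-s$, where $s$ is a transverse coordinate on $\h/W$. A circuit of $s$ gives a half twist of the two critical values. Their vanishing cycles are isotopic, and their root is the vanishing class of the node. The map $Y\to\h/W$ is unramified along $Y_R$ and has ramification order 2 along $Y'$, because the reflection in $\alpha$ belongs to $W_R$ exactly when $\alpha\in R$. This proves (a) and (b).

At a general point of $Y_c$ the surface is smooth, so every multiple root of the discriminant comes from a cuspidal fibre. At such a fibre $f$ vanishes and $g$ has a simple zero. Use $g$ as a local coordinate on the base, and suppose that the value of $f$ at the zero of $g$ vanishes to order $n$ in the transverse parameter $s$. The two nearby critical values then satisfy $g\sim\pm Cs^{3n/2}$, so the local braid is $\sigma_1^{3n}$. The two vanishing cycles of a cusp meet once. This proves (c).
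\end{proof}

By \cite{Bri}, the fundamental group of $Y\setminus Y_R$ is the Artin group $\Br_R$. Its standard generators are meridians indexed by the chosen simple roots $\beta$. Lift them to meridians $\ell_\beta\in\pi_1(Y^\circ)$. By Lemma \ref{meridians} and Proposition \ref{moves}, we obtain spheres $\Sigma_\beta\subset X$ in the classes $\tilde\beta$, chosen once and for all, such that $\ell_\beta$ is realized by $(\Psi_\beta^{-1},0)$ for all large $D$. Here $\Psi_\beta=\Psi_{\Sigma_\beta}$.

The kernel of $\pi_1(Y^\circ)\to\Br_R$ is generated by the meridians of $Y'$ and $Y_c$, and these are realized by the identity functor. In particular:
\begin{equation}\label{artin}
\text{the functors $\Psi_\beta$ satisfy the Artin relations on each $S_i$, up to shift.}
\end{equation}

\begin{proposition}\label{rotation}
There is a product $\Psi$ of the functors $\Psi_\beta$, with positive exponents, such that $h^2S_i\cong\Psi^{-1}S_i$ for all $i$. (If $R$ is empty, $\Psi$ is the identity.)
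\end{proposition}

\begin{proof}
Consider the orbit $\ell$ of $m_0$ under the unit circle, viewed as a loop in $Y^\circ$. The critical values make two full turns along it. So its braid is $\Theta^2$, where $\Theta=(\sigma_1\cdots\sigma_5)^6$ is the full twist. The exponent sum of $\Theta^2$ is 60.

The image of $\ell$ in $\Br_R$ is the square of the fundamental element, which is a positive word of length $|R|$ in the standard generators \cite{BS,Del}. Hence $\ell$ is the product of this word in the $\ell_\beta$ with meridians of $Y'$ and $Y_c$ and their inverses. The hypersurface $Y'$ is cut out by the product of the positive roots not in $R$, which is $W_R$-invariant of degree $12-|R|/2$. This degree is the linking number of $\ell$ with $Y'$, so it is the signed number of meridians of $Y'$ in the product. Let $n$ be the signed number of cubes contributed by $Y_c$. Comparing exponent sums gives
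\[ 60=|R|+2\left(12-|R|/2\right)+3n, \]
so $n=12$. By Proposition \ref{moves}, $\Theta^2$ is realized by $(\Psi^{-1},12)$, with $\Psi$ of the required form.

We can also compute $\Theta^2\bS$ directly. The braid $\sigma_1\cdots\sigma_5$ moves the last object to the front and replaces it by
\[ T_{S_1}\cdots T_{S_5}S_6\cong hS_6[1]. \]
Hurwitz moves preserve the action of the total product $h$ on objects. So $\Theta\bS\cong h\bS[1]$, and we obtain
\[ h^2S_i[2]\cong\Psi^{-1}S_i[c_i],\qquad c_1+\dots+c_6=12 . \]
Since $h^2$ and $\Psi^{-1}$ are autoequivalences, $c_i=c_j$ whenever $\Hom^*(S_i,S_j)\neq0$. This holds whenever $V_i$ and $V_j$ are not parallel, because the Euler characteristic is $\pm V_i\cdot V_j$. The six cycles are not all parallel, so all the $c_i$ are equal. Thus $c_i=2$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{alg}}

We first show that the $\Sigma_\beta$ split-generate. Let $K$ be any brane in $X$, and choose $D$ so large that $K$ also lies over it. The twists along the spheres $\iota\Sigma_\beta$ act trivially on branes in $X_+$. So $\Psi$ acts on such branes as a positive product of Dehn twists along the $\Sigma_\beta$, and each $\Psi^jK$ is again a brane in $X_+$. For any brane $K'$ in $X_+$, Proposition \ref{rotation} and Lemma \ref{monodromy} give
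\[ \Hom^*(S_i,\Psi K')\cong\Hom^*(h^2S_i,K')\cong\Hom^*(S_i,K'[-2\epsilon]). \]
Hence $\deg(\Psi^jK)=\deg(K)+2\epsilon j$. By Lemma \ref{degrees}, $\Hom^0(K,\Psi^jK)=0$ for large $j$.

The triangles of (F2) give a morphism $K\to\Psi^jK$ whose cone lies in the triangulated subcategory generated by the $\Sigma_\beta$. This morphism is zero, so $K[1]$ is a direct summand of the cone, as required. When $R$ is empty, the argument shows that $K=0$.

Next we compute the morphisms between $\Sigma=\Sigma_\beta$ and $\Sigma'=\Sigma_{\beta'}$ for $\beta\neq\beta'$. Put $d=\hom(\Sigma,\Sigma')$, and note that $d\equiv(\beta,\beta')\pmod 2$. We claim that $d\le1$. We use a simple form of Keating's ping-pong argument \cite{Kea}.

For a Lagrangian sphere brane $S$ in $\tilde X$, set $x(S)=\hom(\Sigma,S)$ and $y(S)=\hom(\Sigma',S)$. Distinct simple roots are distinct modulo $2Q$. By \eqref{lattice}, $Q$ is primitive in $H_2(X,F)$, and the intersection numbers with the thimbles are given by a triangular matrix with diagonal entries $\pm1$. So some $S_i$ has $x\not\equiv y\pmod2$. Say that $x>y$ for this sphere.

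The functors $\Psi_\beta^{\pm1}$ preserve $x$. By (F2), they replace $y$ by a number which is at least $dx-y$. If $d\ge2$, this number exceeds $x$. The same statement holds for $\Psi_{\beta'}^{\pm1}$ with $x$ and $y$ exchanged. So if we apply $\Psi_\beta^{\pm1}$ and $\Psi_{\beta'}^{\pm1}$ alternately, starting with the former, then $\max(x,y)$ increases at every step. But the Artin relation between $\beta$ and $\beta'$ can be written as such an alternating word, of length 4 or 6. This contradicts \eqref{artin} and proves the claim.

Thus $d=1$ if $\beta$ and $\beta'$ are adjacent in the Dynkin graph, and $d=0$ otherwise. Since the graph is a forest, we can grade the spheres so that all morphisms between adjacent ones have degree 1. By (F1), after rescaling these morphisms, the cohomological endomorphism algebra of $\bigoplus\Sigma_\beta$ is $Z_R\otimes\Lambda$.

The components of $R$ have type $A_1$, $A_2$, $A_3$ or $D_4$. In characteristic zero their zigzag algebras are \emph{intrinsically formal}: every $A_\infty$-algebra with this cohomology is quasi-isomorphic to its cohomology (\cite{ST} in type $A$ and \cite{EL1} in type $D$; see also \cite[Theorem 1.1]{LW}). Together with split-generation, this gives $D^\pi\F(X,\kappa)\simeq\Perf(Z_R\otimes\Lambda)$. \qed

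\section{Applications of the generation theorem}

To deduce Theorem \ref{main}, we need the corresponding computation for $\SH$. It is a short consequence of \cite{CBS}. Assume that $|q|\neq1$ and that $X_t$ is smooth, and let $R$ be as in Theorem \ref{main}. For $\alpha\in R$, define $k(\alpha)\in\Z$ by $t^\alpha=q^{-k(\alpha)}$. The function $k$ is additive, and by smoothness it does not vanish on $R$. We choose the positive roots to be those with $k>0$.

\begin{proposition}\label{daha}
The finite-dimensional irreducible $\SH$-modules are indexed by the simple roots $\beta$ of $R$, and have dimensions $k(\beta)$. They correspond to the indecomposable summands of $Z_R$ under an equivalence $D_{fd}(\SH)\simeq\Perf(Z_R)$.
\end{proposition}

\begin{proof}
Since $\tau_j^2\neq1$, each $U_j$ generates a semisimple algebra $C_j\cong\C^2$. Let $M$ be an $H$-module of dimension $n$, and let $d_j$ be the multiplicity of the eigenvalue $\tau_j$ of $U_j$. Then $(n;d_1,\dots,d_4)$ is a dimension vector for the affine $D_4$ quiver. We encode it by
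\[ \alpha_M=(2d_j-n)_j\in Q,\qquad k_M=d_1=\dim eM . \]
The determinant of $U_1U_2U_3U_4=q^{-1/2}$ gives
\begin{equation}\label{det}
q^{k_M}t^{\alpha_M}=1 .
\end{equation}

The $H$-modules are the modules over a multiplicative preprojective algebra of this quiver (\cite[Section 8]{CBS}, \cite[Appendix 2]{EOR}). We use the following results from \cite[Theorems 1.6--1.9]{CBS}. For finite-dimensional modules,
\begin{equation}\label{ext}
\dim\Ext^1(M,N)=\dim\Hom(M,N)+\dim\Hom(N,M)-(\alpha_M,\alpha_N).
\end{equation}
The dimension vector of a simple module is a positive root. A positive real root is the dimension vector of a simple module if and only if it satisfies \eqref{det} and is not a sum of two or more positive roots satisfying \eqref{det}.

Imaginary roots have $\alpha=0$, and they violate \eqref{det} because $q$ is not a root of unity. So the positive affine roots satisfying \eqref{det} are the pairs $(\alpha,k(\alpha))$ with $\alpha\in R$ positive. Hence the simple modules $M_\beta$ correspond to the simple roots of $R$; they are unique by \eqref{ext}.

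We next check that $M\mapsto eM$ is a Morita equivalence. Let $A=C_1*C_2$ and $A'=C_3*C_4$ be the free products. They are rank one affine Hecke algebras. Each is free of rank two on both sides, with a basis containing $1$, over the Laurent polynomial ring $A_0$ in
\[ U_1U_2=q^{-1/2}(U_3U_4)^{-1}, \]
and $H=A*_{A_0}A'$. In $H/HeH$ the element $U_1$ is a scalar, so this quotient is generated by $A'$, and $U_3U_4$ satisfies a quadratic equation in it. It is therefore finite-dimensional. A simple module over it would have $k_M=0$, and there is no such module. Thus $HeH=H$. It follows that $D_{fd}(\SH)\simeq D_{fd}(H)$, and $\dim eM_\beta=k(\beta)$.

The amalgamated product gives a Mayer--Vietoris sequence \cite{Dicks}
\[ \cdots\to\Ext^i_H(M,N)\to\Ext^i_A(M,N)\oplus\Ext^i_{A'}(M,N)\to\Ext^i_{A_0}(M,N)\to\cdots . \]
The algebras $A$, $A'$ and $A_0$ are hereditary, so $\Ext_H^i=0$ for $i>2$. For finite-dimensional modules the Euler characteristic over $A_0$ vanishes. Over $A$ it is $\sum_{j=1}^2\dim\Hom_{C_j}(M,N)-\dim M\dim N$, and similarly over $A'$. Hence
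\[ \chi_H(M,N)=\sum_{j=1}^4\dim\Hom_{C_j}(M,N)-2\dim M\dim N=(\alpha_M,\alpha_N). \]
Comparing with \eqref{ext}, we find $\dim\Ext^2(M,N)=\dim\Hom(N,M)$. So the Ext algebra of $\bigoplus M_\beta$ agrees with $Z_R$ as a graded vector space.

Let $\beta,\beta'$ be adjacent, and let $0\to M_{\beta'}\to E\to M_\beta\to0$ be the non-split extension. Formula \eqref{ext} gives $\dim\Ext^1(E,M_\beta)=1+0-1=0$. So the product with the extension class,
\[ \Ext^1(M_{\beta'},M_\beta)\to\Ext^2(M_\beta,M_\beta), \]
is injective. After rescaling, the Ext algebra is therefore $Z_R$. The simple modules generate $D_{fd}(H)$, and intrinsic formality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We recall the geometry of $X_t$ from \cite[Section 2.1]{GKNPS} and \cite[Section 3]{HNZZ}. Non-abelian Hodge theory identifies $X_t$ with a moduli space of parabolic Higgs bundles. It carries a complete hyperk\"ahler metric \cite{BB}, for which $\Omega$ is a constant multiple of $\omega_K+i\omega_I$. In the complex structure $I$, the Hitchin map exhibits it as the complement of an $I_0^*$ fibre in a rational elliptic surface, with fibre class $\delta$. There is an identification $H_2(X_t)/\Z\delta\cong Q$ under which
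\[ \exp\int_{\tilde\alpha}\Omega=t^\alpha \]
for every lift $\tilde\alpha$ of $\alpha\in Q$. (See also \cite{FMSW} for these periods.)

The form $\omega$ is a real linear combination of $\omega_I$ and $\omega_K$, and $\omega_K$ vanishes on the fibres. Since $|q|\neq1$, we have $\omega(\delta)=\operatorname{Im}(1/\hbar)\neq0$. So the coefficient of $\omega_I$ is nonzero, and Theorem \ref{alg} applies.

As $\tilde\alpha$ ranges over the lifts of $\alpha$, the period $\kappa(\tilde\alpha)$ ranges over the values of $(\log t^\alpha)/2\pi i\hbar$. One of these is an integer exactly when $t^\alpha\in q^\Z$, and that integer is $-k(\alpha)$. Thus the root systems in Theorems \ref{main} and \ref{alg} agree. Apply Theorem \ref{alg} with the simple roots of Proposition \ref{daha}. The resulting equivalence matches $eM_\beta$ with $\Sigma_\beta$, and
\[ \int_{\Sigma_\beta}B=\pm k(\beta)=\pm\dim eM_\beta . \]
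This completes the proof. \qed

\subsection{Proof of Corollary \ref{tori}}

We use the freedom to choose $B$, in the spirit of Ritter's use of twisted coefficients for ALE spaces \cite{Rit}. Let $L$ be a closed connected oriented Lagrangian of Maslov class zero and genus $g$. The intersection form of $X$ is negative semidefinite and $[L]^2=2g-2$, so $g\le1$.

Suppose that $g=1$. Then $[L]$ is a multiple of $\delta$, and it vanishes because $\omega(\delta)\neq0$. So $L$ supports a brane for every B-field. Only finitely many lifts of roots have zero area, and we can choose $B$ to be non-integral on all of them. Then $R=\emptyset$, and Theorem \ref{alg} says that the Fukaya category is zero. This contradicts $\Hom^*(L,L)\cong H^*(L;\Lambda)$. \qed

\end{document}
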